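\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Pt}{\widetilde P}
\newcommand{\IQ}{\mathrm{IQ}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\mathrm{ev}}

\title[Maximal isotropic subbundles via nodal curves]{Counting maximal isotropic subbundles by degeneration to a rational nodal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

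\begin{document}

\begin{abstract}
Let $V$ be a general orthogonal bundle over a smooth projective curve of genus $g\ge2$. We give a short proof of the formulas of Cheong, Choe and Hitching for the number of maximal isotropic subbundles of $V$. The count is made for one explicit bundle on a rational nodal curve, where a single dimension estimate shows that the isotropic Quot scheme has no boundary. Neither intersection theory on Quot schemes nor Gromov--Witten theory in positive genus is needed. The proof also covers the cases which they left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge2$. For suitable numerical invariants, a general vector bundle over $C$ has finitely many subbundles of given rank and largest possible degree. In rank two there are $2^g$ of them, a fact going back to Segre. Holla \cite{Ho} found the number in every rank. Cheong, Choe and Hitching adapted his method to symplectic bundles \cite{CCH1} and to orthogonal bundles \cite{CCH}.

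Our aim is to simplify the proof in the orthogonal case. Fix a line bundle $L$ of degree $\ell$, and let $V$ be a bundle of rank $r\ge3$ with a nondegenerate symmetric form $V\otimes V\to L$. Put $n=\lfloor r/2\rfloor$. If $r=2n$, we assume that $\det V\cong L^n$; if $r=2n+1$, then $\ell$ is necessarily even. The isotropic subsheaves of rank $n$ and degree $e$ form a closed subscheme $\IQ_e(V)$ of a Quot scheme. Its expected dimension vanishes when $e$ equals
\begin{equation}\label{e0}
e_0 \ := \ \begin{cases}
-\frac12 n(g-1-\ell) & \text{if } r=2n,\\[2pt]
-\frac12 (n+1)(g-1)+\frac12 n\ell & \text{if } r=2n+1.
\end{cases}
\end{equation}
For even $\ell$, the degrees of all rank $n$ isotropic subbundles have the same parity $w_2(V)$, which is the Stiefel--Whitney class as normalized in \cite[\S\,2.1]{CCH}. Call $V$ \textsl{admissible} if $e_0\in\Z$ and, in case $\ell$ is even, $w_2(V)\equiv e_0 \bmod 2$. We wish to find the number $N(g,r,\ell,e_0)$ of points of $\IQ_{e_0}(V)$ for a general admissible $V$.

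The answer is given in Theorems \ref{even} and \ref{odd}. These contain the main results of \cite{CCH}, namely Corollary 7.1 and Proposition 7.2, as well as the cases excluded in \cite[Remark 7.3]{CCH}.

The proof in \cite{CCH} builds an intersection theory on the closure of the saturated locus of $\IQ_e(V)$. It uses the structure theorems of \cite{CCH2}, bounds for degeneracy loci in the boundary, and invariance under Hecke transforms and deformations. It ends by quoting a Vafa--Intriligator formula in genus $g$. We use none of this. Instead, we let the curve degenerate and keep the Quot scheme finite. Glue the trivial bundle on $\pp^1$ at $g$ pairs of points by general elements of $\SO_{2n}$, and modify it at a few further points to adjust its topological type. One dimension count (Lemma \ref{estimate}) shows that every isotropic subsheaf of degree $e_0$ is a subbundle. These subbundles are unobstructed, so their number is the same as on a smooth curve. On the other hand, they are just maps from $\pp^1$ to the orthogonal Grassmannian with conditions at fixed points. We count such maps directly from the small quantum cohomology ring. The description of that ring by Kresch and Tamvakis \cite{KT}, which also underlies the formula quoted in \cite{CCH}, is our only input beyond standard general theory.

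Several ingredients have precedents. Trading a change of degree for point conditions by Hecke transforms is part of the method of \cite{Ho,CCH}. Teixidor i Bigas \cite{Te} counted maximal subbundles in some cases by passing to reducible curves. Belkale \cite{Be} treated subbundles on a rational nodal curve by means of diagonals and Kleiman's theorem. For vector bundles on singular curves, finiteness of the Quot scheme was proved by Bhosle \cite{Bh} and Debnath \cite{De}. The latter uses the argument of our Lemma \ref{constant} in the opposite direction, to carry Holla's number to singular curves. The algebra in \S\,\ref{quantum} follows ideas of Siebert and Tian \cite{ST} and Abrams \cite{Ab}. The sums it produces are known from \cite{Che,CMP}, and a virtual form of the reduction to genus zero appears in \cite[\S\,2]{BP}. What is new here is the boundary estimate of \S\,\ref{nodal} and the resulting proof.

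In \S\,\ref{bundles} we show that the count may be made on any bundle satisfying a regularity condition. In \S\,\ref{quantum} we count maps from $\pp^1$. In \S\,\ref{nodal} we construct a regular bundle on a nodal curve, and in \S\,\ref{formulas} we deduce the formulas.

\subsection*{Conventions and notation}
The ground field is $\bC$. Apart from $\pp^1$, all curves are irreducible and projective, of arithmetic genus $g\ge2$, with at worst nodes. The degree of a sheaf $E$ is $\chi(E)-\operatorname{rk}(E)\chi(\cO)$. Isotropic subsheaves are always understood to have maximal rank. We write $D=\binom n2$.

A property holds for a \textsl{general} bundle if it holds on a dense open substack of the moduli stack. It then holds at a general point of each component of the moduli space of stable bundles. \textsl{Very general} means outside a countable union of nowhere dense closed subsets.

We use Kleiman's theorem \cite[Theorem 2]{Kl} in the following form. Let a connected algebraic group act transitively on $Y$, let $Z\subset Y$ be a locally closed subvariety, and let $\phi\colon M\to Y$ be a morphism of varieties. For a general group element $\gamma$, the scheme $\phi^{-1}(\gamma Z)$ is empty or of pure codimension $\operatorname{codim}Z$, and it is smooth if $M$ and $Z$ are smooth.

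\section{Orthogonal bundles in families}\label{bundles}

\subsection{Orientations and topological type}\label{type}

Let $\OG(V)\to C$ be the bundle of maximal isotropic subspaces of $V$. An isotropic subbundle $E$ is a section of $\OG(V)$, whose normal bundle we denote by $N_E$.

Suppose $r=2n\ge4$. Then $N_E=\wedge^2E^\vee\otimes L$, and Riemann--Roch gives
\begin{equation}\label{chi}
\chi(N_E) \ = \ (n-1)(e_0-\deg E).
\end{equation}
The components of the fibers of $\OG(V)$ form the double cover of $C$ defined by $\det V\otimes L^{-n}$, which is trivial by assumption. An \textsl{orientation} is a choice of one component $\OG(V)^+$. An isotropic subsheaf is \textsl{positive} if its generic fiber lies in $\OG(V)^+$. Oriented bundles, with $L$ allowed to vary, are principal bundles under the identity component $G$ of the group of orthogonal similitudes.

Over a smooth curve, the connected components of the stack of $G$-bundles are indexed by $\pi_1(G)$; see \cite{Hof}. A positive subbundle $E$ exists by Tsen's theorem, and it reduces $V$ to a parabolic subgroup with Levi factor $\bC^*\times\GL_n$. The class of $V$ is therefore the image of $(\ell,\deg E)\in\pi_1(\bC^*\times\GL_n)=\Z^2$. The group $\pi_1(G)$ is the quotient of $\Z^2$ by the class $(0,2)$ of the remaining simple coroot. So the components are indexed by the \textsl{type}
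\[
(\ell,w)\in\Z\times\Z/2,\qquad w\equiv\deg E \bmod 2 .
\]
Reversing the orientation replaces $w$ by $w+\ell$, as one sees by exchanging $M_1$ and $M_1^{-1}L$ in a split bundle $\bigoplus_i(M_i\oplus M_i^{-1}L)$. For even $\ell$ we have $w=w_2(V)$.

Let $\fB$ be the algebraic stack of pairs consisting of a curve, possibly nodal, and an oriented bundle. It is smooth over $\overline{\mathcal M}_g$, because obstructions to deforming a principal bundle lie in $H^2$; see \cite{Wa}. The stack $\overline{\mathcal M}_g$ is smooth and irreducible \cite{DM}. Hence the bundles of type $(\ell,w)$ over all smooth curves lie in one connected component $\fB(\ell,w)$ of $\fB$. Being smooth, $\fB(\ell,w)$ is irreducible.

Now suppose $r=2n+1$. The line bundle $M=\det V\otimes L^{-n}$ satisfies $M^2\cong L$, and the orthogonal sum $V\perp M$ has determinant $L^{n+1}$. For either orientation, $F\mapsto F\cap V$ is the usual isomorphism
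\begin{equation}\label{oddeven}
\OG(V\perp M)^+ \ \cong \ \OG(V).
\end{equation}
An isotropic subbundle $F\subset V\perp M$ surjects onto $M$, since no fiber of $F$ can lie in $V$. Thus $\deg F=\deg(F\cap V)+\ell/2$.

\subsection{Regular bundles}

In this subsection we assume that $e_0\in\Z$.

\begin{definition}
An oriented bundle is \textsl{regular} if every positive subsheaf $E$ of degree $e_0$ is a subbundle with $H^1(N_E)=0$.
\end{definition}

By \eqref{chi}, the last condition is equivalent to $H^0(N_E)=0$. A regular bundle has no positive subsheaf of degree greater than $e_0$, since this would contain a nonsaturated one of degree $e_0$.

\begin{lemma}\label{constant}
Regularity is an open condition on $\fB$. The positive subbundles of degree $e_0$ of a regular bundle form a finite reduced scheme, and their number $N^+$ is the same for all regular bundles in $\fB(\ell,e_0)$.
\end{lemma}

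\begin{proof}
Consider a family of curves and oriented bundles over a scheme $B$. Positivity can be tested at any point where a subsheaf is a subbundle, so it is open and closed in the relative isotropic Quot scheme. Hence the positive subsheaves of degree $e_0$ form a proper $B$-scheme $\IQ^+$.

The subbundles with $H^1(N_E)=0$ form an open subset $U\subset\IQ^+$. At such a point both the tangent space $H^0(N_E)$ and the obstruction space $H^1(N_E)$ of the section vanish, so $U\to B$ is \'etale \cite[\S\,I.2]{Ko}. The regular locus is the complement of the image of $\IQ^+\setminus U$, and is therefore open. Over it, $\IQ^+$ is proper and \'etale, hence a finite covering. Finally, an open substack of the irreducible stack $\fB(\ell,e_0)$ is connected.
\end{proof}

The next lemma is a standard application of generic smoothness.

\begin{lemma}\label{general}
Fix a smooth curve $C$ and a line bundle $L$. Let $V$ be a general $L$-valued orthogonal bundle of rank $r$. Then $V$ (if $r$ is even) or $V\perp M$ (if $r$ is odd) is regular for both orientations.
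\end{lemma}

\begin{proof}
For an isotropic subbundle $E$, let $\mathfrak p\subset\mathfrak{so}(V)$ be its stabilizer, so that $\mathfrak{so}(V)/\mathfrak p=N_E$. The stack of pairs $(V,E)$ and the stack of bundles $V$ are smooth, as $H^2$ vanishes on $C$. The differential of the forgetful map is $H^1(\mathfrak p)\to H^1(\mathfrak{so}(V))$, with cokernel $H^1(N_E)$. Apply generic smoothness over a smooth chart of the target, once for each value of $\deg E$. We find that for very general $V$,
\begin{equation}\label{unobstructed}
H^1(N_E)=0\quad\text{for every isotropic subbundle } E .
\end{equation}
If $r$ is odd, then \eqref{oddeven} shows that $V\perp M$ also satisfies \eqref{unobstructed}. In even rank, \eqref{unobstructed} and \eqref{chi} give $\deg E\le e_0$ for all $E$. So all isotropic subsheaves of degree $e_0$ are saturated, and the bundle is regular. The regular locus is thus dense, and it is open by Lemma \ref{constant}.
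\end{proof}

\begin{remark}\label{nonempty}
We have $N^+>0$, so that $e_0$ is indeed the maximal degree. As in the proof of \cite[Theorem 2.5]{CCH}, it is enough to find one bundle $E$ of rank $n$ and degree $e_0$ with $H^1(\wedge^2E^\vee\otimes L)=0$. For then $E\subset E\oplus(E^\vee\otimes L)$ is a point of the set $U$ above, whose image is open. If $g-1-\ell$ is even, take a sum of $n$ general line bundles of degree $\frac12(\ell+1-g)$. Otherwise $n$ is even; take the direct image of a sum of $n/2$ general line bundles of degree $\ell+1-g$ on a connected \'etale double cover of $C$. In both cases $\wedge^2E^\vee\otimes L$ is a sum of line bundles and direct images of line bundles, each of them general with $\chi=0$. Hence it has no cohomology.
\end{remark}

\section{Rational curves in orthogonal Grassmannians}\label{quantum}

\subsection{Notation}\label{notation}

Let $\Gamma=\bC^{2n}$, $n\ge2$, carry a nondegenerate symmetric form, and let $X$ be one of its two families of maximal isotropic subspaces. Then $\dim X=D$ and $T_\Sigma X=\wedge^2\Sigma^\vee$. The $2^{n-1}$ Schubert classes $\tau_\lambda$ of $X$ are indexed by strict partitions with parts at most $n-1$, and $\tau_\lambda$ has codimension $|\lambda|$. Write $\tau_\lambda^\vee$ for the dual Schubert class, and $\rho_k=(k,k-1,\dots,1)$. The class of a point is $\tau_{\rho_{n-1}}$.

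For maximal isotropic subspaces $\Sigma$ and $\Lambda$, put $k(\Sigma,\Lambda)=n-\dim(\Sigma\cap\Lambda)$. This is even exactly when they belong to the same family. Choosing first $H=\Sigma\cap\Lambda$ and then $\Sigma/H\subset H^\perp/H$, we find
\begin{equation}\label{orbit}
\dim\{\Sigma \mid k(\Sigma,\Lambda)=k\} \ = \ k(n-k)+\tbinom k2 \ = \ (n-1)k-\tbinom k2 .
\end{equation}
Set $Z(\Lambda)=\{\Sigma\in X\mid k(\Sigma,\Lambda)\le1\}$. If $\Lambda\in X$, this is a point. If $\Lambda\notin X$, it is the projective space of hyperplanes of $\Lambda$, a Schubert variety of class $\tau_{\rho_{n-2}}$. In both cases
\begin{equation}\label{tangent}
T_\Sigma Z(\Lambda) \ = \ \{\omega\in\wedge^2\Sigma^\vee \mid \omega \text{ restricts to zero on } \Sigma\cap\Lambda\}.
\end{equation}
Indeed, a vector of $\Sigma\cap\Lambda$ moving inside $\Lambda$ has derivative orthogonal to $\Lambda$. This gives one inclusion, and the dimensions agree.

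Let $\sigma_i$ be the elementary symmetric polynomials in $x=(x_1,\dots,x_{n-1})$. The polynomials of Pragacz and Ratajski \cite{PR} are given by $\Pt_\emptyset=1$ and
\[
\Pt_{i,0}=\tfrac12\sigma_i,\qquad
\Pt_{i,j}=\tfrac14\Big(\sigma_i\sigma_j+2\sum_{k=1}^j(-1)^k\sigma_{i+k}\sigma_{j-k}\Big),\qquad
\Pt_\lambda=\operatorname{Pf}\big(\Pt_{\lambda_k,\lambda_l}\big)_{k<l},
\]
where $i\ge j>0$, and a zero is appended to $\lambda$ if its length is odd. Note that $4\Pt_{i,i}=\sigma_i(x_1^2,\dots,x_{n-1}^2)$. We also need the Schur polynomial
\[
S \ := \ S_{\rho_{n-1}} \ = \ x_1\cdots x_{n-1}\prod_{i<j}(x_i+x_j),
\]
which has degree $D$. Finally, there are $2^{n-1}$ ways to choose a square root of each of the $n-1$ solutions of $z^{n-1}=(-1)^n$. As in \cite{CCH}, we denote the resulting unordered $(n-1)$-tuples by $\zeta^J$, $J\in\cI_{n-1}$. Clearly $S(\zeta^J)\ne0$.

\subsection{The quantum cohomology ring}

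A map $f\colon\pp^1\to X$ of degree $d$ corresponds to an isotropic subbundle $F\subset\Gamma\otimes\cO_{\pp^1}$ of degree $-2d$. Since $T_X$ is globally generated, the scheme $M_d$ of such maps is smooth of pure dimension $D+2(n-1)d$, with tangent space $H^0(\wedge^2F^\vee)$.

The small quantum cohomology ring $QH^*(X)$ is a graded $\bC[q]$-algebra with basis $\{\tau_\lambda\}$, where $\deg q=2(n-1)$. We quote two facts about it.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite[\S\,10]{FP})} Fix $u\ge3$ distinct points of $\pp^1$, and suppose $\sum_{j=1}^u|\lambda^j|=\dim M_d$. The number of $f\in M_d$ sending these points into general translates of Schubert varieties of classes $\tau_{\lambda^1},\dots,\tau_{\lambda^u}$ is the coefficient of $q^d\tau_{\rho_{n-1}}$ in the quantum product $\tau_{\lambda^1}\cdots\tau_{\lambda^u}$. The coefficient of $\tau_{\rho_{n-1}}$ in $\tau_\lambda\tau_\mu^\vee$ is the constant $\delta_{\lambda\mu}\in\bC[q]$.
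\item[(b)] \textup{(\cite[Theorem 1]{KT})} There is a ring isomorphism
\[
\bC[\sigma_1,\dots,\sigma_{n-1}]\big/\big(\Pt_{1,1},\dots,\Pt_{n-2,n-2}\big) \ \cong \ QH^*(X)
\]
sending $\Pt_\lambda$ to $\tau_\lambda$ for strict $\lambda$, and $\Pt_{n-1,n-1}$ to $q$. Modulo $q$, it sends $\sigma_i$ to the $i$-th Chern class of the dual tautological bundle, whose $n$-th Chern class is zero.
\end{enumerate}
\end{theorem}

Put $A=QH^*(X)/(4q-1)$, and let $\int\colon A\to\bC$ take the coefficient of $\tau_{\rho_{n-1}}$. Let $\cE=\sum_\lambda\tau_\lambda\tau_\lambda^\vee$ be the quantum Euler class.

\begin{lemma}\label{trace}
In $A$ we have $\cE=S$, and $\int Q=\sum_{J\in\cI_{n-1}}Q(\zeta^J)/S(\zeta^J)$ for every symmetric polynomial $Q$.
\end{lemma}

\begin{proof}
At $\zeta^J$, the polynomial $4\Pt_{i,i}$ takes the value $0$ for $i<n-1$ and $1$ for $i=n-1$. So the $\zeta^J$ define $2^{n-1}=\dim A$ distinct characters of $A$, and $A\cong\bC^{\cI_{n-1}}$.

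Let $\delta=\prod_{i<j}(x_i-x_j)$. Summing over $\epsilon\in\{\pm1\}^{n-1}$, we have
\[
\sum_\epsilon\frac{Q(\epsilon x)}{S(\epsilon x)} \ = \
\frac{\sum_\epsilon\epsilon_1\cdots\epsilon_{n-1}\,(Q\delta)(\epsilon x)}{x_1\cdots x_{n-1}\prod_{i<j}(x_i^2-x_j^2)} .
\]
The numerator is antisymmetric and odd in each variable, hence divisible by the denominator. So the sum is a polynomial of degree at most $\deg Q-D$, and it vanishes if $\deg Q<D$. Therefore the functional $Q\mapsto\sum_JQ(\zeta^J)/S(\zeta^J)$ kills $\tau_\lambda$ for $\lambda\ne\rho_{n-1}$, and is a multiple of $\int$. Its value on $S$ is $2^{n-1}$. As $S$ reduces modulo $q$ to $c_D(T_X)$, also $\int S=\chi_{\mathrm{top}}(X)=2^{n-1}$. Thus the two functionals agree.

The bases $\{\tau_\lambda\}$ and $\{\tau_\lambda^\vee\}$ are dual for the pairing $\int\alpha\beta$, so $\cE$ may be computed from any pair of dual bases. The primitive idempotents $1_J$ have dual basis $S(\zeta^J)1_J$. Hence $\cE=\sum_JS(\zeta^J)1_J=S$.
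\end{proof}

\subsection{Maps with gluing conditions}

\begin{proposition}\label{maps}
Let $p_1,\dots,p_{g+u},p_1',\dots,p_g'$ be distinct points of $\pp^1$. Let $Z_1,\dots,Z_u\subset X$ be Schubert varieties of classes $\tau_{\lambda^1},\dots,\tau_{\lambda^u}$, where $gD+\sum_j|\lambda^j|=\dim M_d$. For general $\gamma\in\SO(\Gamma)^{g+u}$, the conditions
\begin{equation}\label{conditions}
f(p_i)=\gamma_if(p_i')\quad(1\le i\le g),\qquad f(p_{g+j})\in\gamma_{g+j}Z_j\quad(1\le j\le u)
\end{equation}
define a finite reduced subscheme of $M_d$, whose number of points is
\[
4^d\sum_{J\in\cI_{n-1}}S(\zeta^J)^{g-1}\prod_{j=1}^u\Pt_{\lambda^j}(\zeta^J).
\]
\end{proposition}

\begin{proof}
Let $\ev\colon M_d\to X^{2g+u}$ be the evaluation map and $\Delta\subset X^2$ the diagonal. Our scheme is the preimage of a general translate of $Z=\Delta^g\times\prod_jZ_j$ under $\SO(\Gamma)^{2g+u}$. By Kleiman's theorem it is finite and reduced, and its cardinality is the intersection number of $[Z]$ with the cycle $\sum_Y\deg(\ev|_Y)\,[\overline{\ev(Y)}]$. Here $Y$ runs over the components of $M_d$ on which $\ev$ is generically finite. The same holds with a product of Schubert varieties in place of $Z$.

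Since $[\Delta]=\sum_\lambda\tau_\lambda\otimes\tau_\lambda^\vee$, Theorem \ref{known}(a) shows that the cardinality is the coefficient of $q^d\tau_{\rho_{n-1}}$ in $\cE^g\prod_j\tau_{\lambda^j}$. By homogeneity this equals $4^d\int\cE^g\prod_j\tau_{\lambda^j}$, and Lemma \ref{trace} applies.
\end{proof}

\section{Isotropic subsheaves on a rational nodal curve}\label{nodal}

\subsection{Construction of the bundle}

Fix integers $a\ge c\ge0$ and distinct points $p_1,\dots,p_{g+a},p_1',\dots,p_g'$ of $\pp^1$. Let $\nu\colon\pp^1\to C_0$ identify $p_i$ with $p_i'$ for $i\le g$. Choose maximal isotropic subspaces $\Lambda_{g+1},\dots,\Lambda_{g+a}$ of $\Gamma$, exactly $c$ of which lie outside $X$. For $\gamma\in\SO(\Gamma)^{g+a}$, let $V_\gamma\subset\nu_*(\Gamma\otimes\cO_{\pp^1})$ be the sheaf of sections $v$ such that
\[
v(p_i)=\gamma_iv(p_i')\quad(i\le g),\qquad v(p_i)\in\gamma_i\Lambda_i\quad(i>g).
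\]
This is an orthogonal bundle on $C_0$ with values in $L_0=\cO_{C_0}(-\sum_{i>g}p_i)$. Since each $\gamma_i$ preserves $X$, the family $X$ orients $V_\gamma$. In this section, therefore,
\[
\ell=-a\qquad\text{and}\qquad e_0=-\tfrac12n(g-1+a).
\]

\begin{lemma}\label{component}
The pair $(C_0,V_\gamma)$ belongs to $\fB(-a,c)$.
\end{lemma}

\begin{proof}
As $\SO(\Gamma)$ is connected, we may take every $\gamma_i=1$. Then $V_\gamma$ is a modification of the trivial bundle at $a$ smooth points, and the same modification can be made over a smoothing of the pointed curve $C_0$. On a smooth fiber, a constant subspace $\Sigma\in X$ cuts out a positive subbundle of degree $-\sum_{i>g}k(\Sigma,\Lambda_i)\equiv c\bmod2$.
\end{proof}

\subsection{The dimension estimate}

The generic fiber of a positive subsheaf $E\subset V_\gamma$ determines a map $f\colon\pp^1\to X$. Let $d$ be its degree and $F\subset\Gamma\otimes\cO_{\pp^1}$ the corresponding subbundle. The saturation of $E$ is $E_f:=V_\gamma\cap\nu_*F$. Put
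\[
k_i=k\big(f(p_i),\gamma_if(p_i')\big)\quad(i\le g),\qquad k_i=k\big(f(p_i),\gamma_i\Lambda_i\big)\quad(i>g).
\]
The quotient $\nu_*F/E_f$ has length $\dim\big(f(p_i)+\gamma_if(p_i')\big)=n+k_i$ at the $i$-th node, and length $k_i$ at $p_i$ for $i>g$. Since $\chi(F)=n-2d$, it follows that
\begin{equation}\label{degree}
\deg E_f \ = \ -2d-\sum_ik_i .
\end{equation}

\begin{lemma}\label{estimate}
For very general $\gamma$, the maps $f$ with given invariants $d,k_1,\dots,k_{g+a}$ form a family of dimension at most
\[
(n-1)(e_0-\deg E_f)-\sum_i\binom{k_i}2 .
\]
In particular, there are none if this number is negative.
\end{lemma}

\begin{proof}
For fixed $f$, prescribing $k_i$ confines $\gamma_i$ to a locus which is empty or of codimension $D-(n-1)k_i+\binom{k_i}2$, by \eqref{orbit}. Hence the variety of pairs $(f,\gamma)$ with the given invariants has general fiber over $\SO(\Gamma)^{g+a}$ of dimension at most
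\[
D+2(n-1)d-\sum_{i=1}^{g+a}\Big(D-(n-1)k_i+\tbinom{k_i}2\Big).
\]
Now use \eqref{degree} and $D(1-g-a)=(n-1)e_0$.
\end{proof}

\begin{proposition}\label{nodalcount}
Suppose that $s:=\frac12n(g-1+a)$ is an integer and $c\equiv s\bmod2$. For very general $\gamma$, the bundle $V_\gamma$ is regular, and its number of positive subbundles of degree $e_0=-s$ is
\begin{equation}\label{Nplus}
2^{s-c}\sum_{J\in\cI_{n-1}}S(\zeta^J)^{g-1}\,\Pt_{\rho_{n-1}}(\zeta^J)^{a-c}\,\Pt_{\rho_{n-2}}(\zeta^J)^c .
\end{equation}
\end{proposition}

\begin{proof}
Let $E$ be a positive subsheaf of degree $e_0$, with saturation $E_f$. As $\deg E_f\ge e_0$, Lemma \ref{estimate} forces $E=E_f$ and $k_i\le1$ for all $i$. For $i\le g$ the number $k_i$ is even, hence zero. So $F$ glues at the nodes, and $E$ is a subbundle. For $i>g$, parity gives $k_i=0$ if $\Lambda_i\in X$ and $k_i=1$ otherwise. Thus $f$ satisfies \eqref{conditions} with $Z_j=Z(\Lambda_{g+j})$, and $d=\frac12(s-c)$ by \eqref{degree}. Conversely, every such $f$ gives a positive subbundle $E_f$ of degree $e_0$. The conditions have total codimension $(g+a)D-c(n-1)=\dim M_d$, so Proposition \ref{maps} gives \eqref{Nplus}.

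It remains to show that $H^0(N_E)=0$. A section of $N_E$ is an $L_0$-valued alternating form $\omega$ on $E$, which we regard as a rational section of $\wedge^2F^\vee$. It is regular away from the $p_i$ with $i>g$, and at the nodes it satisfies $\omega(p_i)=\gamma_i\omega(p_i')$. For $i>g$, let $t$ be a coordinate at $p_i$. Then $L_0$ is locally generated by $t$, and $F$ has a local basis $v_1,\dots,v_n$ such that $v_1,\dots,v_{n-1},t^{k_i}v_n$ is a basis of $E$. It follows that $\omega$ is regular at $p_i$ too, and that $\omega(p_i)$ restricts to zero on $f(p_i)\cap\gamma_i\Lambda_i$. By \eqref{tangent}, $\omega$ is a tangent vector at $f$ to the scheme \eqref{conditions}. That scheme is finite and reduced, so $\omega=0$.
\end{proof}

\section{The counting formulas}\label{formulas}

From now on, $C$ is any smooth curve of genus $g\ge2$ and $L$ is any line bundle of degree $\ell$, with $e_0$ as in \eqref{e0}. Put $\kappa=2$ if $\ell$ is even and $\kappa=1$ if $\ell$ is odd.

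\subsection{Even rank}

\begin{theorem}\label{even}
Let $V$ be a general admissible $L$-valued orthogonal bundle of rank $2n\ge4$. Then $e_0$ is the largest degree of an isotropic subsheaf of $V$, and $\IQ_{e_0}(V)$ is finite and reduced and consists of subbundles. Choose any integers $a\ge c\ge0$ such that
\[
a\equiv\ell\bmod2\qquad\text{and}\qquad c\equiv s:=\tfrac12n(g-1+a)\bmod2 .
\]
Then
\[
N(g,2n,\ell,e_0) \ = \ \kappa\,2^{s-c}\sum_{J\in\cI_{n-1}}S_{\rho_{n-1}}(\zeta^J)^{g-1}\,\Pt_{\rho_{n-1}}(\zeta^J)^{a-c}\,\Pt_{\rho_{n-2}}(\zeta^J)^c .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{general}, $V$ is regular for both orientations. If $\ell$ is even, both have type $(\ell,e_0)$. If $\ell$ is odd, exactly one has this type, and the other has no positive subbundle of degree $e_0$. Lemma \ref{constant} and Remark \ref{nonempty} now give the first assertions, and show that $N(g,2n,\ell,e_0)=\kappa N^+$.

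Tensoring by a line bundle of degree $-\frac12(\ell+a)$, we may assume that $\ell=-a$ and $e_0=-s$. By Lemma \ref{component} and Proposition \ref{nodalcount}, a very general $V_\gamma$ is a regular bundle in $\fB(-a,c)=\fB(\ell,e_0)$. So $N^+$ equals \eqref{Nplus}, by Lemma \ref{constant}.
\end{proof}

\begin{remark}
If $e_0$ is even, write $\ell=4m-a$ with $0\le a\le3$; then $s=2mn-e_0$. If $n$ and $e_0$ are odd, write $\ell=4k+2-a$ with $0\le a\le3$; then $s=(2k+1)n-e_0$. In both cases $s$ is even, so we may take $c=0$ and obtain
\[
N(g,2n,\ell,e_0) \ = \ \kappa\,\sqrt2^{\,n(a+g-1)}\sum_{J\in\cI_{n-1}}S_{\rho_{n-1}}(\zeta^J)^{g-1}\,\Pt_{\rho_{n-1}}(\zeta^J)^a .
\]
These are parts (1) and (2) of \cite[Corollary 7.1]{CCH}. The remaining case, with $n$ even and $e_0$ odd, is obtained by taking $c=1$.
\end{remark}

\subsection{Odd rank}

As in \cite{CCH}, we pass from $V$ to $V\perp M$. This bundle need not be general, but it is regular, which suffices.

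\begin{theorem}\label{odd}
Let $V$ be a general admissible $L$-valued orthogonal bundle of rank $2n+1\ge3$, and write $\ell=2m$. Then $e_0$ is the largest degree of an isotropic subsheaf of $V$, the scheme $\IQ_{e_0}(V)$ is finite and reduced and consists of subbundles, and
\[
N(g,2n+1,\ell,e_0) \ = \ \tfrac12\,N(g,2n+2,\ell,e_0+m).
\]
\end{theorem}

\begin{proof}
The value of \eqref{e0} in rank $2n+2$ is $e_0+m$. By \eqref{oddeven}, the scheme of isotropic subbundles of degree $e$ in $V$ is isomorphic to that of positive subbundles of degree $e+m$ in $V\perp M$. In particular, $V\perp M$ has type $(\ell,e_0+m)$. It is regular by Lemma \ref{general}, so it has no positive subbundle of degree above $e_0+m$. By Lemma \ref{constant} and the proof of Theorem \ref{even}, those of degree $e_0+m$ form a reduced scheme with $N^+=\frac12N(g,2n+2,\ell,e_0+m)>0$ points. The assertions follow, since a subsheaf of largest degree is saturated.
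\end{proof}

\subsection{Bundles of low rank}

For $n=2$ we have $\zeta^J=\pm1$, $S=x_1$, $\Pt_{\rho_1}=x_1/2$ and $\Pt_{\rho_0}=1$, so \eqref{Nplus} equals $2^g$. For $n=3$, the values $h=\Pt_{\rho_1}(\zeta^J)$ are the four roots of $h^4=\frac14$, with $\Pt_{\rho_2}(\zeta^J)=h^3$ and $S(\zeta^J)=4h^3$. So \eqref{Nplus} equals $4^g$. In ranks $3$, $4$, $5$ and $6$ the counts are therefore $2^g$, $\kappa2^g$, $4^g$ and $\kappa4^g$. This agrees with \cite[Theorem 7.4]{CCH} and with the values found by other means in \cite{CH}.

\subsection{Incidence conditions}

In \cite{CCH} the counts are derived from a formula for intersection numbers. We have not needed that formula, but our argument also gives its enumerative form for general bundles. Here $e_0$ may be a half-integer.

\begin{proposition}
Let $V$ be a general oriented bundle of rank $2n$ and type $(\ell,e)$, and let $z_1,\dots,z_u\in C$ be distinct. Let $\Omega_j\subset\OG(V_{z_j})^+$ be general translates of Schubert varieties of classes $\tau_{\lambda^j}$, with $\sum_j|\lambda^j|=(n-1)(e_0-e)$. Choose $a\ge c\ge0$ with $a\equiv\ell$ and $c\equiv s:=\frac12n(\ell+a)-e$ modulo $2$. The number of positive subbundles $E$ of degree $e$ with $E_{z_j}\in\Omega_j$ for all $j$ is
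\[
2^{s-c}\sum_{J\in\cI_{n-1}}\Big(S^{g-1}\,\Pt_{\rho_{n-1}}^{\,a-c}\,\Pt_{\rho_{n-2}}^{\,c}\prod_j\Pt_{\lambda^j}\Big)(\zeta^J).
\]
\end{proposition}

\begin{proof}
After a twist, $\ell=-a$ and $e=-s$. Add the smooth points $z_j$ and the flags defining the $\Omega_j$ to the data parameterized by $\fB(\ell,e)$; the stack remains irreducible. Replace $\IQ^+$ by the proper scheme of tuples $(E,\Sigma_1,\dots,\Sigma_u)$, where $E$ is a positive subsheaf of degree $e$ and $\Sigma_j\in\Omega_j$ contains the image of $E_{z_j}$. Call a tuple \textsl{good} if $E$ is a subbundle, each $\Sigma_j$ is a smooth point of $\Omega_j$, and $H^0(N_E')=0$. Here $N_E'\subset N_E$ is the sheaf of sections tangent to each $\Omega_j$. As $\chi(N_E')=0$, the good tuples form an open set which is \'etale over the base. By the proof of Lemma \ref{constant}, all fibers consisting of good tuples have the same cardinality, and having such a fiber is an open condition.

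Consider either a bundle on $C$ satisfying \eqref{unobstructed}, or a very general $V_\gamma$ with the $z_j$ away from the $p_i$. Put $K=0$ in the first case and $K=\sum_i\binom{k_i}2$ in the second. By \eqref{chi} and Lemma \ref{estimate} respectively, the saturations $\overline E$ of degree $e+h$ with given $K$ vary in dimension at most $\sum_j|\lambda^j|-(n-1)h-K$. The numbers $l_j=k(\overline E_{z_j},\Sigma_j)$ are even, and $\sum_jl_j\le h$ because $\overline E/E$ has length at least $l_j$ at $z_j$. By \eqref{orbit}, $\overline E_{z_j}$ lies in a general translate of a locus of codimension at least $|\lambda^j|-(n-1)l_j+\binom{l_j}2$. Kleiman's theorem gives
\[
(n-1)\Big(h-\sum_jl_j\Big)+\sum_j\binom{l_j}2+K \ \le \ 0 .
\]
Hence all $l_j$, $h$ and $K$ vanish, and $E$ is a subbundle. Now apply Kleiman's theorem to the smooth scheme of sections in the first case, and to $M_d$ as in Proposition \ref{nodalcount} in the second. It shows that every tuple is good. For $V_\gamma$, the tuples are counted by Proposition \ref{maps}, with $d=\frac12(s-c)$ and the conditions $Z(\Lambda_i)$ and $\Omega_j$.
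\end{proof}

\begin{thebibliography}{CCH2}

\bibitem[Ab]{Ab} L.~Abrams, \textit{The quantum Euler class and the quantum cohomology of the Grassmannians}, Israel J. Math. \textbf{117} (2000), 335--352.

\bibitem[Be]{Be} P.~Belkale, \textit{The strange duality conjecture for generic curves}, J. Amer. Math. Soc. \textbf{21} (2008), 235--258.

\bibitem[Bh]{Bh} U.~N.~Bhosle, \textit{Maximal subsheaves of torsion-free sheaves on nodal curves}, J. London Math. Soc. \textbf{74} (2006), 59--74.

\bibitem[BP]{BP} A.~S.~Buch and R.~Pandharipande, \textit{Tevelev degrees in Gromov--Witten theory}, arXiv:2112.14824.

\bibitem[CMP]{CMP} P.-E.~Chaput, L.~Manivel and N.~Perrin, \textit{Quantum cohomology of minuscule homogeneous spaces III: semi-simplicity and consequences}, Canad. J. Math. \textbf{62} (2010), 1246--1263.

\bibitem[Che]{Che} D.~Cheong, \textit{Quantum cohomology rings of Lagrangian and orthogonal Grassmannians and total positivity}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5505--5537.

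\bibitem[CCH]{CCH} D.~Cheong, I.~Choe and G.~H.~Hitching, \textit{Counting maximal isotropic subbundles of orthogonal bundles over a curve}, arXiv:2311.06496.

\bibitem[CCH1]{CCH1} D.~Cheong, I.~Choe and G.~H.~Hitching, \textit{Counting maximal Lagrangian subbundles over an algebraic curve}, arXiv:1903.04238.

\bibitem[CCH2]{CCH2} D.~Cheong, I.~Choe and G.~H.~Hitching, \textit{Isotropic Quot schemes of orthogonal bundles over a curve}, arXiv:2006.09528.

\bibitem[CH]{CH} I.~Choe and G.~H.~Hitching, \textit{Low rank orthogonal bundles and quadric fibrations}, arXiv:2203.06645.

\bibitem[De]{De} A.~Debnath, \textit{Counting maximal subbundles on singular curves}, arXiv:2611.36970.

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \textit{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[FP]{FP} W.~Fulton and R.~Pandharipande, \textit{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 45--96.

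\bibitem[Hof]{Hof} N.~Hoffmann, \textit{On moduli stacks of $G$-bundles over a curve}, in: Affine flag manifolds and principal bundles, Birkh\"auser, 2010, 155--163.

\bibitem[Ho]{Ho} Y.~I.~Holla, \textit{Counting maximal subbundles via Gromov--Witten invariants}, Math. Ann. \textbf{328} (2004), 121--133.

\bibitem[Kl]{Kl} S.~L.~Kleiman, \textit{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[Ko]{Ko} J.~Koll\'ar, \textit{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KT]{KT} A.~Kresch and H.~Tamvakis, \textit{Quantum cohomology of orthogonal Grassmannians}, Compos. Math. \textbf{140} (2004), 482--500.

\bibitem[PR]{PR} P.~Pragacz and J.~Ratajski, \textit{Formulas for Lagrangian and orthogonal degeneracy loci; $\widetilde Q$-polynomial approach}, Compositio Math. \textbf{107} (1997), 11--87.

\bibitem[ST]{ST} B.~Siebert and G.~Tian, \textit{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. \textbf{1} (1997), 679--695.

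\bibitem[Te]{Te} M.~Teixidor i Bigas, \textit{Subbundles of maximal degree}, arXiv:math/0307299.

\bibitem[Wa]{Wa} J.~Wang, \textit{The moduli stack of $G$-bundles}, arXiv:1104.4828.

\end{thebibliography}

\end{document}
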